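\documentclass[oneside]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\tf}{tf}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Ein}{Ein}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\supp}{supp}
\newcommand{\g}{\mathfrak g}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}
\newcommand{\ha}{\hat\alpha}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

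\begin{document}
\title{Regularity and existence of $0$-instantons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A $0$-instanton is a self-dual connection with a Nahm pole along the boundary of a compact conformal 4-manifold. Usula found the boundary expansion of $\SU(2)$ $0$-instantons under the assumption that they are polyhomogeneous. We establish the expansion for every compact group and every Nahm pole, and we replace that assumption by necessary and sufficient conditions. The free coefficients determine the solution near the boundary, and the anti-self-dual Weyl curvature is the only source of logarithms. We then prove existence: for any metric, every smooth instanton is a limit of log-smooth $0$-instantons with any prescribed residue. Finally, we compute the renormalized Yang--Mills energy without an Einstein condition and identify its conformal anomaly.
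\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Solutions of geometric equations on a conformally compact manifold tend to have expansions at infinity, with a few free coefficients and with logarithms governed by a conformal invariant. The model is the Fefferman--Graham expansion of a Poincar\'e--Einstein metric \cite{FG}. In gauge theory, expansions of this kind arise from the Nahm pole boundary condition, which Witten imposed on the Kapustin--Witten equations \cite{W}. For those equations, polyhomogeneity is due to Mazzeo--Witten \cite{MW}. He \cite{He} determined the expansion for principal poles and product metrics, and Ren \cite{R} studied convergence and uniqueness over flat boundaries. Connections with a related pole appear in \cite{FHKS}.

Usula \cite{U} studied the self-duality equation with a Nahm pole. For the group $\SU(2)$, he showed that a polyhomogeneous solution has a log-smooth expansion with one free coefficient, and that logarithms are absent exactly when the anti-self-dual Weyl curvature $W^-$ vanishes on the boundary. For metrics which are Poincar\'e--Einstein to third order, he identified the renormalized energy with a Chern--Simons invariant. His examples are the spin connections of Poincar\'e--Einstein metrics, and these have no logarithms.

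This paper removes the restrictions on the group and on the metric, decides which solutions have an expansion, and constructs solutions for every metric.

\subsection*{Main results of the paper}

Let $(X^4,g)$ be asymptotically hyperbolic with boundary $Y$, and let $P\to X$ be a principal bundle with compact structure group $G$. In a geodesic collar with boundary defining function $x$, a $0$-instanton is described by a family $\alpha(x)$ of connections over $Y$ with $x\alpha\to\theta$. The residue $\theta$ splits the adjoint bundle into summands $\g_j$ of spin $j\in\frac12\mathbb N$. Let $m$ be the largest spin. A \emph{boundary datum} $q$ consists of a connection $B$ over $Y$ preserving $\theta$ and, for each $j>0$, a smooth section $q_j$ of the spin $j+1$ part of $T^*Y\otimes\g_j$.

\begin{thm*}[Theorems \ref{thm:formal}, \ref{thm:reg}, \ref{thm:uc}]
For every $G$ and $\theta$, each boundary datum $q$ determines a unique formal solution
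\[
\ha_q\sim\frac\theta x+B+\sum_{\mu\in\frac12\mathbb N}\ \sum_{0\le l\le(\mu+1)/2}b_{\mu,l}\,x^\mu(\log x)^l .
\]
It contains logarithms if and only if $b_{1,1}=2\,\theta\circ W^-|_Y$ is not zero. For a $0$-instanton, the following are equivalent:
\begin{enumerate}
\item $\alpha$ has the expansion $\ha_q$ for some $q$;
\item $x\alpha(x)$ is bounded in $C^k(Y)$ for every $k$;
\item for some $q$ and some $s>\max\{0,\frac{m-1}2\}$, the difference $\alpha-\ha_q$ is $O(x^s)$ uniformly and $o(x^m)$ in the sense of distributions.
\end{enumerate}
When they hold, $q$ determines $\alpha$ near $Y$.
\end{thm*}

Condition (2) contains no rate of convergence, and (3) contains no bound on derivatives. Some condition is needed: Example \ref{ex:rough} is an $\SU(2)$ solution in a collar with no expansion. For $\SU(2)$ we show that an $O(x^s)$ remainder, with any $s>0$, already produces a distributional boundary value. This boundary value determines the solution near $Y$, and it is smooth exactly when the expansion holds (Corollary \ref{cor:su2}). A regularity statement of this kind, with an $o(x)$ remainder, is announced in \cite{U} for a later paper.

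The second result shows that these solutions exist in abundance.

\begin{thm*}[Theorem \ref{thm:exist}]
Let $A'$ be a self-dual connection on $P$ which is smooth up to $Y$, and let $\theta$ be any residue. There are log-smooth $0$-instantons on $X$ with residue $\theta$ which converge to $A'$ smoothly on compact subsets of the interior. In particular, if $G$ is connected and simply connected, then every residue is realized for every metric.
\end{thm*}

So the logarithms of \cite{U} do occur whenever $W^-|_Y\ne0$. The proof joins the pole to a large abelian connection through an explicit solution of Nahm's equations. The abelian connection must be nowhere zero on $Y$ and must decay into the interior. We obtain it from corrugations of Nash--Kuiper type \cite{Ku,Gr}. The error is removed with the Green's function norms of Taubes \cite{T}, which also underlie the approximation theorems of \cite{D,MT}.

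The last result concerns the energy. Let $\Sigma$ be the trace-free shape operator of $Y$, and let $\kappa=|\theta|^2/3$.

\begin{thm*}[Theorem \ref{thm:energy}]
For every asymptotically hyperbolic metric, the energy of a log-smooth $0$-instanton in $\{x\ge t\}$ has an expansion in $t^{-3},t^{-2},t^{-1},\log t,1$. The coefficient of $\log t$ is the conformal invariant $4\int_Y\kappa\ip{W^-}\Sigma$. The constant term is
\[
\mathrm{cs}(B)+\int_Y\Big(2\ip{q_1}{\theta\circ\Sigma}-\tfrac38|q_{1/2}|^2+\kappa\mathcal L\Big),
\]
where $\mathrm{cs}(B)$ is the Chern--Simons number of $B$ and $\mathcal L$ is an explicit local expression in the metric.
\end{thm*}

For $\SU(2)$, the Chern--Simons formula of \cite{U} therefore holds after a choice of scale whenever $Y$ is umbilic. Combined with the existence theorem, it shows that the renormalized energy is unbounded below as the residue varies, even on hyperbolic space.

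\subsection*{Future directions}

We do not describe which boundary data arise from global solutions, and we do not claim that the threshold for $s$ in condition (3) is optimal. For groups which are not simply connected, the existence theorem assumes that $P$ carries a smooth self-dual connection. We also leave open whether $\int_Y\ip{q_1}{\theta\circ\Sigma}$ is non-constant on the moduli space for every non-umbilic boundary.

\section{The Nahm pole boundary condition}

\subsection{Conventions}

The manifold $X^4$ is compact, connected and oriented, with interior $X^\circ$ and boundary $Y\neq\emptyset$. The metric $g$ is smooth conformally compact and asymptotically hyperbolic. Fix $h_0$ in the conformal infinity and a geodesic boundary defining function $x$ inducing it \cite{GL}. In a collar $[0,\varepsilon)\times Y$ we have
\[
\bar g:=x^2g=dx^2+h(x),\qquad h(x)\sim h_0+xh_1+x^2h_2+\cdots.
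\]
We use $\bar g$ on $X$, and we use $h_0$ and the boundary orientation on $Y$.

Let $\star$ be the Hodge star of $h_0$. On $2$-forms, the Hodge star of $h(x)$ is $M\star$, where
\[
M=\det(h_0^{-1}h)^{-1/2}\,h_0^{-1}h\sim1+xM_1+x^2M_2+\cdots
\]
acts on $1$-forms by precomposition. Put $S=-\frac12h^{-1}\partial_xh$, $H=\tr S$ and $R^N=\bar R(\cdot,\partial_x)\partial_x$. Then $\partial_xM=M(H-2S)$ and $\partial_xS=S^2+R^N$. From now on $S,H,R^N$ denote values at $x=0$, and $\Sigma=\tf S$ is the trace-free part of $S$. Thus
\begin{equation}\label{eq:M}
M_1=H-2S,\qquad \tf M_2=\tf(S^2-2HS-R^N).
\end{equation}

Give the adjoint bundle $\g_P$ an invariant inner product, and identify $P$ over the collar with the pull-back of $P|_Y$. A connection without $dx$ component is a family $\alpha(x)$ of connections over $Y$, with curvatures $f_\alpha$. It is self-dual if and only if
\begin{equation}\label{eq:sd}
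\partial_x\alpha=-M\star f_\alpha .
\end{equation}

\subsection{Residues and $0$-instantons}

\begin{defn}
A \emph{residue} is a smooth form $\theta\in\Omega^1(Y;\g_P)$ with $\frac12\star[\theta\wedge\theta]=\theta$. Equivalently, $\theta:(TY,\times)\to\g_P$ is a fibrewise homomorphism of Lie algebras.

A \emph{$0$-instanton} with residue $\theta$ is a smooth self-dual connection on $X^\circ$ with the following property. In the collar, a gauge transformation which is $C^1$ for $x>0$ and extends continuously by the identity to $Y$ takes it to a family $\alpha(x)$ with $x\alpha(x)\to\theta$ uniformly. We call $\alpha$ the \emph{normal family}.
\end{defn}

Here $x\alpha$ means $x(\alpha-B)$ for any fixed connection $B$. The normal family is unique and continuous, and it solves \eqref{eq:sd} in distributions. We allow $C^1$ gauge transformations because parallel transport from $Y$ need not be smooth. The polyhomogeneous $0$-instantons of \cite{U} are included, and their normal families are polyhomogeneous \cite[\S5.1]{U}. In \S\ref{sec:exp} the connection need only be defined in the collar.

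Homomorphisms $\mathfrak{su}(2)\to\g$ are rigid up to conjugation. So $\theta$ is locally constant in a suitable orthonormal frame and gauge. It gives an orthogonal isotypic decomposition
\[
\g_P|_Y=\bigoplus_{j\in\frac12\mathbb N,\ j\le m}\g_j,\qquad \fs:=\theta(TY)\subset\g_1,\qquad\ip{\theta v}{\theta w}=\kappa\ip vw,
\]
where $\mathbb N$ contains $0$, $m$ is the largest spin which occurs, and $\kappa\geq0$ is locally constant.

Call a connection $B$ on $P|_Y$ \emph{compatible} if $\theta$ is parallel for $B$ and the Levi-Civita connection. In a local frame as above, applying $\theta$ to the Levi-Civita connection form gives a compatible connection. By a partition of unity they exist globally, and they form an affine space over $\Omega^1(Y;\g_0)$. They preserve $\fs$ and each $\g_j$.

\subsection{The indicial operator}

Put $L=\star[\theta\wedge\cdot\,]$, a symmetric endomorphism of $T^*Y\otimes\g_P$. For an oriented orthonormal frame $e_i$ we have $L=\sum_i(e_i\times)\otimes\mathrm{ad}\,\theta(e_i)$. Comparing Casimir operators, as in \cite[\S2.3]{MW}, shows that $L$ acts on the spin $J$ part of $T^*Y\otimes\g_j$ by $\frac12\big(j(j+1)+2-J(J+1)\big)$. This equals
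\[
-j\quad(J=j+1),\qquad 1\quad(J=j>0),\qquad j+1\quad(J=j-1\ge0).
\]
Hence $L\ge-m$, and $\ker(L-1)=\{[\theta,\xi]:\xi\in\g_P\}$. For $j\ge0$ put
\[
E_j=\ker(L+j)\subset T^*Y\otimes\g_j .
\]
A \emph{boundary datum} is $q=(B,q_{1/2},\dots,q_m)$, with $B$ compatible and $q_j\in C^\infty(Y;E_j)$.

We write $\fs$-valued $1$-forms as $\theta T$, with $T$ an endomorphism of $TY$. The following identities are in the appendix of \cite{U}; the second is for symmetric $T$:
\begin{equation}\label{eq:alg}
L(\theta T)=\theta(\tr T-T^*),\qquad\tfrac12\star[\theta T\wedge\theta T]=\theta\cof T,\qquad\star d_B(\theta T)=\theta\curl T .
\end{equation}
Here $\cof T=T^2-(\tr T)T+(\text{a scalar})$ is the cofactor matrix, and the third identity is the usual definition of $\curl$. Finally, $\star f_B=\theta\Ein$ modulo $\g_0$, where $\Ein$ is the Einstein tensor of $h_0$. This holds because $f_B$ acts on $\fs$ as the Riemann tensor.

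\section{Asymptotic expansion of $0$-instantons}\label{sec:exp}

\subsection{Formal solutions and the obstruction tensor}

Define endomorphisms of $TY$ by
\begin{equation}\label{eq:tensors}
T=\tfrac12H-2S,\quad\Gamma=\Ein+\curl T+\cof T,\quad\Psi=M_1^2-M_2-\Gamma,\quad\cO=\tf\sym\Psi .
\end{equation}
Substituting \eqref{eq:M} gives
\[
\cO=\tf(R^N-\Ric-S^2+HS)+2\sym\curl S .
\]
This is the obstruction tensor of \cite{U}. By the Gauss and Codazzi equations it equals $2W^-|_Y$, where $W^-$ acts on $\Lambda^-|_Y\cong TY$. (To check the chirality, note that the Levi-Civita connection of $\Lambda^-$ restricts on the level sets of $x$ to the intrinsic connection minus the shape operator. For this family, the trace-free symmetric part of $\partial_x\alpha+\star f_\alpha$ at $x=0$ is $-\cO$.)

\begin{thm}\label{thm:formal}
For each boundary datum $q$, equation \eqref{eq:sd} has a unique formal solution
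\[
\frac\theta x+B+\sum_{\mu\in\frac12\mathbb N}x^\mu b_\mu,\qquad b_\mu=\sum_lb_{\mu,l}(\log x)^l,
\]
such that the $E_j$ component of $b_{j,0}$ is $q_j$ for $j>0$ and is zero for $j=0$. Moreover:
\begin{enumerate}
\item $b_0=\theta T$, $b_{1/2}=q_{1/2}$, $b_{1,1}=\theta\cO$ and $\ip{b_{1,0}}\theta=\frac\kappa3\tr\Psi$;
\item $b_\mu$ has degree at most $(\mu+1)/2$ in $\log x$, and takes values in the $\g_j$ with $j-\mu\in\mathbb Z$;
\item there are no logarithms if and only if $\theta\cO=0$;
\item there are no fractional powers if and only if $q_j=0$ for all $j\notin\mathbb Z$.
\end{enumerate}
\end{thm}

\begin{proof}
For $\alpha=\theta/x+B+b$, equation \eqref{eq:sd} becomes
\begin{equation}\label{eq:b}
\partial_xb+\frac{Lb}x=\Phi:=-\frac{(M-1)\theta}{x^2}-\frac{(M-1)Lb}x-M\star\Big(f_B+d_Bb+\tfrac12[b\wedge b]\Big).
\end{equation}
Let $\Phi_{\mu-1}$ be the coefficient of $x^{\mu-1}$ in $\Phi$. It involves only the $b_\nu$ with $\nu\le\mu-1$, and we must solve
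\[
\big(\mu+L+\partial/\partial(\log x)\big)b_\mu=\Phi_{\mu-1}.
\]
On $E_\mu^\perp$ there is a unique polynomial solution, of the same degree as the right side. On $E_\mu$ we integrate in $\log x$, and the constant of integration is prescribed. This proves existence and uniqueness.

Put $\g_{\le\nu}=\fs+\bigoplus_{j\le\nu}\g_j$. These subbundles are preserved by $L$, $M$ and $d_B$. By the Clebsch--Gordan rule, $[\g_{\le\nu},\g_{\le\nu'}]\subset\g_{\le\nu+\nu'}$ for $\nu,\nu'\ge0$. We have $\Phi_{-1}=-\theta M_1$ and $\Phi_{-1/2}=0$, and $f_B$ takes values in $\g_{\le0}$. By induction, $\Phi_{\mu-1}$ takes values in $\g_{\le\mu-1}$ and $b_\mu$ takes values in $\g_{\le\mu}$.

For $\mu\ne1$, the bundle $\g_\mu$ is orthogonal to $\g_{\le\mu-1}$. So $\Phi_{\mu-1}$ has no $E_\mu$ component, and no new logarithm is created at order $\mu$.

The first two equations give $Lb_0=-\theta M_1$, hence $b_0=\theta T$, and $b_{1/2}=q_{1/2}$. By \eqref{eq:alg}, $\Phi_0=\theta\Psi$ modulo $\g_0$. Its $E_1$ component is $\theta\cO$, and pairing with $\theta$, for which $L\theta=2\theta$, completes (1). This also proves (3).

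A product of terms of orders $\nu,\nu'$ with $\nu+\nu'\le\mu-1$ has degree at most $(\nu+1)/2+(\nu'+1)/2\le(\mu+1)/2$. So the degree bound follows by induction. The rest of (2), and (4), follow by induction too, since spins add modulo $\mathbb Z$.
\end{proof}

Choose a Borel sum $\ha_q$ of this series. It solves \eqref{eq:sd} up to an error which is $O(x^\infty)$ with all derivatives. We call a $0$-instanton \emph{log-smooth} if, for some $q$, the difference $\alpha-\ha_q$ is $O(x^\infty)$ with all derivatives. For such an instanton, $x\alpha$ is smooth up to $Y$ exactly when the conditions in (3) and (4) hold.

\subsection{Regularity}

We say that $b(x)$ is \emph{weakly} $o(x^m)$ if $x^{-m}b(x)\to0$ in distributions on $Y$. Put $s_0=\max\{0,(m-1)/2\}$.

\begin{thm}\label{thm:reg}
For a $0$-instanton with normal family $\alpha$, the following are equivalent:
\begin{enumerate}
\item it is log-smooth;
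\item $x\alpha(x)$ is bounded in $C^k(Y)$ as $x\to0$, for every $k$;
\item for some $q$ and some $s>s_0$, the difference $\alpha-\ha_q$ is uniformly $O(x^s)$ and weakly $o(x^m)$.
\end{enumerate}
\end{thm}

Clearly (1) implies (2) and (3). Both converses use the equation for a difference. Let $\alpha'$ be either $\ha_q$ or another normal family. Put $b=\alpha-\alpha'$ and $c=\frac12(\alpha+\alpha')-\ha_q$. Then
\begin{equation}\label{eq:diff}
\partial_xb+x^{-1}Lb=\mathcal D(x)b-M\star[c\wedge b]+O(x^\infty).
\end{equation}
Here $\mathcal D(x)$ equals $-M\star d_B$ plus terms of order zero, and its coefficients are bounded in every $C^k(Y)$.

\begin{proof}[Proof that (2) implies (1)]
We first obtain a rate, in the manner familiar from Nahm's equations \cite{Kr}. Put $\xi=x(\alpha-B)$ and $w=\xi-\frac12\star[\xi\wedge\xi]$. By \eqref{eq:sd} and (2), uniformly on $Y$,
\[
x\partial_x\xi=w+O(x),\qquad x\partial_xw=(1-L+o(1))w+O(x).
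\]
The vector $w$ is the gradient at $\xi$ of a $G$-invariant function, so it is orthogonal to $[\xi,\g_P]$. Since $\xi\to\theta$, the component of $w$ in $\ker(L-1)$ is $o(1)|w|$. On the complement, the eigenvalues of $1-L$ have modulus at least $1$. Put $t=-\log x$. Given $\delta>0$, variation of constants gives, for $t_0$ large and $t\ge t_0$,
\[
|w(t)|\le C_\delta e^{-t}+\int_{t_0}^\infty e^{-|t-t'|}\big(\delta|w(t')|+Ce^{-t'}\big)\,dt' .
\]
As $w$ is bounded, iterating this with $\delta$ small gives $w=O(x^{1/2})$. Hence $\xi-\theta=O(x^{1/2})$ uniformly. By interpolation, it is $O(x^{1/4})$ in every $C^k(Y)$.

Now suppose that $b=\alpha-\ha_q$ is $O(x^\gamma)$ in every $C^k(Y)$, with $\gamma>-1$. We have just shown this for $\gamma=-3/4$. Choose $\gamma'\notin\frac12\mathbb Z$ with $\gamma<\gamma'<\min\{\gamma+1,2\gamma+1\}$. The right side of \eqref{eq:diff} is $O(x^{\gamma'-1})$. Integrating on each eigenspace of $L$ gives
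\[
b=\sum_{j\ge0,\ \gamma\le j<\gamma'}x^jv_j+O(x^{\gamma'}),\qquad v_j\in C^\infty(Y;E_j),
\]
in every $C^k(Y)$. The positive eigenvalues of $L$ contribute no terms, because they are at least $1$ and $\gamma>-1$.

Add $v_0$ to $B$ and $v_j$ to $q_j$. By \eqref{eq:diff} for the two formal solutions, this changes $\ha_q$ by $\sum x^jv_j+O(x^{\gamma'})$. So we have improved $\gamma$ to $\gamma'$. After finitely many steps $\gamma>m$, and then $q$ no longer changes. Thus $b=O(x^\infty)$ in every $C^k(Y)$, and \eqref{eq:diff} bounds the $x$-derivatives.
\end{proof}

For the other converse, let $\varphi$ be the difference of the four-dimensional curvatures of $\alpha$ and $\alpha'$. Then
\begin{equation}\label{eq:bianchi}
\partial_xb=\iota_{\partial_x}\varphi,\qquad d_\alpha\varphi=-[b\wedge F_{\alpha'}].
\end{equation}

\begin{prop}\label{prop:flat}
Suppose that $\alpha$ and $\alpha'$ are both $\ha_q+O(x^s)$ uniformly, with $s>s_0$, and that $b$ is weakly $o(x^m)$. Then $b$ is uniformly $O(x^\infty)$. For every $p<\infty$, the $W^{1,p}$ norm of $\varphi$ on $\{t/2\le x\le t\}$ is $O(t^\infty)$.
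\end{prop}

\begin{proof}
Apply Lemma \ref{lem:interior} on balls of radius comparable to $x$, rescaled to unit size. Comparing $\alpha'$ with $\ha_q$ gives $F_{\alpha'}=O(x^{-2})$. Comparing $\alpha$ with $\alpha'$ then gives
\begin{equation}\label{eq:whitney}
\|x\varphi\|_{W^{1,p}}\le C_p\sup|b|+O(x^\infty),
\end{equation}
where the norm is rescaled and the supremum is over a larger ball. It therefore suffices to show that $b=O(x^\nu)$, with $\nu\ge s$, implies $b=O(x^{\nu+1/4})$.

\emph{Rescaling.} For $0<\eta\le1$ let $K_\eta$ be the supremum of $|b|\,x^{-\nu}(x+\eta)^{-1/4}$ over a fixed smaller collar. It is finite, and we must show that it is bounded in $\eta$. If not, choose $\eta_n$ with $K_{\eta_n}\to\infty$, and points $(x_n,y_n)$ where half the supremum is attained. Then $x_n\to0$, and we may assume that $y_n$ converges. Use coordinates which are Euclidean at the limit point, and frames in which $L$ is constant. Put
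\[
b_n(x,y)=\frac{b(x_nx,\,y_n+x_ny)}{K_{\eta_n}x_n^\nu(x_n+\eta_n)^{1/4}} .
\]
Then $|b_n(1,0)|\ge\frac12$ and $|b_n|\le Cx^\nu(1+x)^{1/4}$. By \eqref{eq:bianchi} and \eqref{eq:whitney}, $\partial_xb_n$ is bounded in $C^{1/2}_{\rm loc}$ and is uniformly $O(x^{\nu-1})$ for $x\le1$. Since $\nu>0$, we have $b_n=\int_0^x\partial_xb_n$. So a subsequence converges locally uniformly to some $b_\infty\ne0$ on $(0,\infty)\times\mathbb R^3$. The limit obeys the same bound as $b_n$, and
\begin{equation}\label{eq:model}
\partial_xb_\infty+x^{-1}Lb_\infty=-\star db_\infty .
\end{equation}

\emph{Weak decay of the limit.} Let $\|\cdot\|_{-k}$ be the norm dual to $C^k_c$ on a unit ball of $\mathbb R^3$. The constants below do not depend on $n$ or on the ball. Suppose that $\|b_n(x)\|_{-k}\le Cx^\gamma$ for $x\le1$. This holds for $k=0$ and $\gamma=\nu$. The right side of the rescaled equation \eqref{eq:diff} is then $O(x^\gamma+x^{2s})$ in $\|\cdot\|_{-k-1}$. Choose $\gamma'<\min\{\gamma,2s\}+1$ outside $\frac12\mathbb Z$, and let $b_n^\mu$ be the component on which $L=-\mu$.

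If $\mu>\gamma'$, integrate $\partial_x(x^{-\mu}b_n^\mu)$ from $x=1$. If $\mu<\gamma'$, integrate it from $x=0$. There is no boundary term at $0$, because $\mu\le m$ and $b$ is weakly $o(x^m)$. In both cases $\|b_n^\mu(x)\|_{-k-1}\le Cx^{\gamma'}$. Since $2s+1>m$, finitely many steps give $\|b_\infty(x)\|_{-k}\le Cx^\gamma$ for some $k$ and some $\gamma>m$.

\emph{The limit vanishes.} Let $v(x)$ be the convolution of $b_\infty(x)$ with a Schwartz function whose Fourier transform has compact support. Then $\|v(x)\|_\infty=O(x^\gamma)$, and $\|dv\|_\infty\le C\|v\|_\infty$ by Bernstein's inequality. Since $L\ge-m$, integrating \eqref{eq:model} from $0$ gives
\[
x^{-m}\|v(x)\|_\infty\le C\int_0^xt^{-m}\|v(t)\|_\infty\,dt .
\]
By Gr\"onwall's inequality $v=0$. This holds for every such convolution, so $b_\infty=0$, a contradiction.
\end{proof}

\begin{proof}[Proof that (3) implies (1)]
Apply Proposition \ref{prop:flat} with $\alpha'=\ha_q$. It shows that $\varphi$ is $O(x^\infty)$ in $C^{0,1/2}$. Suppose that $\varphi$ is $O(x^\infty)$ in $C^{k,1/2}$. Then so is $b=\int_0^x\iota_{\partial_x}\varphi$. The form $\varphi^-$ is $O(x^\infty)$ with all derivatives, and $d$ is overdetermined elliptic on self-dual forms. So Schauder estimates for the second equation in \eqref{eq:bianchi} show that $\varphi$ is $O(x^\infty)$ in $C^{k+1,1/2}$. Induction on $k$ finishes the proof.
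\end{proof}

\subsection{The boundary value of a $0$-instanton}

The next theorem is a unique continuation result at infinity, of the type proved in \cite{M,B} for other equations.

\begin{thm}\label{thm:uc}
Let $\alpha,\alpha'$ be normal families of $0$-instantons which satisfy the hypotheses of Proposition \ref{prop:flat}. Then $\alpha=\alpha'$ near $Y$. In particular, a log-smooth $0$-instanton is determined near $Y$, up to gauge, by its boundary datum.
\end{thm}

\begin{proof}
The form $\varphi$ is self-dual, and \eqref{eq:bianchi} gives $|d_B\varphi|\le C(x^{-1}|\varphi|+x^{-2}|b|)$. Multiply $\varphi$ by a cut-off equal to $1$ on $\{x\le\delta\}$, for a small fixed $\delta$. By Proposition \ref{prop:flat} and density, Lemma \ref{lem:carleman} applies to the product. It gives
\[
\tau\int_{x\le\delta}x^{-2\tau-2}|\varphi|^2\le C\int_{x\le\delta}\big(x^{-2\tau-2}|\varphi|^2+x^{-2\tau-4}|b|^2\big)+C\delta^{-2\tau}
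\]
for all large $\tau$. Since $\partial_xb=\iota_{\partial_x}\varphi$, Hardy's inequality bounds the term in $b$ by $C\tau^{-2}\int_{x\le\delta}x^{-2\tau-2}|\varphi|^2$. Absorb both terms on the left and let $\tau\to\infty$. We find that $\varphi$, and hence $b$, vanishes for $x<\delta$.
\end{proof}

For $G=\SU(2)$ and $\theta$ nowhere zero, we have $m=1$. The only compatible connection is the Levi-Civita spin connection $\omega$, and $E_1$ consists of the trace-free symmetric tensors. Let $\ha_0$ be the formal solution with $q_1=0$.

\begin{cor}\label{cor:su2}
In this case, suppose that $\alpha=\theta/x+\omega+\theta T+O(x^s)$ uniformly, for some $s>0$. Then the limit $\beta=\lim_{x\to0}x^{-1}(\alpha-\ha_0)$ exists as a distributional section of $E_1$. Among such instantons, $\beta$ determines $\alpha$ near $Y$. The instanton is log-smooth if and only if $\beta$ is smooth.
\end{cor}

\begin{proof}
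We may assume $s<1$, so that $b=\alpha-\ha_0=O(x^s)$. The right side of \eqref{eq:diff} is $O(x^s)$ in the dual of $C^1(Y)$. In that norm, the $E_1$ component of $x^{-1}b$ has an integrable derivative, and the other components of $b$ are $O(x^{1+s})$. So $\beta$ exists. Since $\ha_q-\ha_0=xq_1+o(x)$, the remaining claims follow from Theorems \ref{thm:reg} and \ref{thm:uc}.
\end{proof}

\begin{example}\label{ex:rough}
The boundary value need not be smooth. Take the flat collar $(0,1)\times(\mathbb R/2\pi\mathbb Z)^3$, and write $y=y^1$. Let $\ft_1,\ft_2,\ft_3$ be a basis of $\mathfrak{su}(2)$ with $[\ft_1,\ft_2]=\ft_3$ cyclically. Identify the span of $\ft_2,\ft_3$ with $\mathbb C$ by $\ft_2=1$ and $\ft_3=i$. For
\[
\alpha=a\,\ft_1\,dy+(z_++z_-)\,dy^2+i(z_+-z_-)\,dy^3
\]
depending only on $(x,y)$, equation \eqref{eq:sd} reads
\[
\partial_xz_\pm=\pm(i\partial_y-a)z_\pm,\qquad\partial_xa=|z_-|^2-|z_+|^2 .
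\]
Let $p=\sum_{k\ge1}k^{-2}e^{k(iy-x)}$. The equation
\[
v_{xx}+v_{yy}=x^{-2}(e^{2v}-1)-x^2|p|^2e^{-2v}
\]
has the subsolution $0$ and, for large $C$, the supersolution $Cx^{3/2}$. So it has a solution between them, and interior estimates give $\nabla^kv=O(x^{3/2-k})$. Put
\[
\chi=\int_0^xv_y\,dx,\qquad z_+=x^{-1}e^{v+i\chi},\qquad z_-=\bar p/\bar z_+,\qquad a=x^{-1}-v_x-\chi_y .
\]
This solves \eqref{eq:sd}, and the $C^1$ gauge transformation which removes $\chi$ makes it smooth for $x>0$. We have $\alpha=\theta/x+O(x^{1/2})$. The limit of $z_-/x$ is a component of $\beta$. It equals $\bar p(0,y)$, which is not smooth.
\end{example}

\section{Existence of $0$-instantons}

\begin{thm}\label{thm:exist}
Let $A'$ be a self-dual connection on $P$, smooth up to $Y$, and let $\theta$ be a residue. There is a sequence of log-smooth $0$-instantons on $X^\circ$ with residue $\theta$ which converges to $A'$ in $C^\infty_{\rm loc}(X^\circ)$.
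\end{thm}

Since $X$ has the homotopy type of a 3-complex, $P$ is trivial when $G$ is connected and simply connected. We may then take $A'$ flat, so every residue is realized. If $\theta\circ W^-|_Y\neq0$, all the resulting expansions contain logarithms.

We now prove the theorem. Trivialize $P$ along the collar by the parallel transport of $A'$. Choose an oriented orthonormal coframe $\sigma^1,\sigma^2,\sigma^3$ of $Y$, with dual frame $\sigma_i$. Write $\theta=\sum\sigma^i\ft_i$, so that $[\ft_1,\ft_2]=\ft_3$ cyclically. Let $\zeta$ be a cut-off function supported in $[0,\varepsilon)$ and equal to $1$ near $0$. The construction depends on a large parameter $N$. Constants are independent of $N$ until \S\ref{ss:conormal}.

\subsection{An abelian boundary layer}

\begin{lem}\label{lem:layer}
For large $N$ there are real $1$-forms $a_N$, supported in the collar, with
\[
|\nabla^ka_N|+|\nabla^kd^-a_N|\le C_kN^ke^{-cNx}\qquad(k\ge0),
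\]
whose restriction to $x=0$ has no $dx$ component and equals $re^1$. Here $\frac12\le r\le C$, and $e^1,e^2,e^3$ is an oriented orthonormal coframe homotopic to $\sigma^1,\sigma^2,\sigma^3$. The $k$-th derivatives of $r$ and $e^i$ are $O(N^k)$.
\end{lem}

\begin{proof}
Choose finitely many real functions $\rho_k,f_k$ on $Y$ such that $\sigma_1(f_k)\neq0$ on $\supp\rho_k$, and such that at every point some $\rho_k$ equals the first zero of the Bessel function $J_0$. With one angle $t_k$ for each $k$, put
\[
\Theta=\sum_k\rho_k\cos t_k,\qquad w=\cos\Theta\,\sigma^1+\sin\Theta\,\sigma^2=\sum_nw_n(y)\,e^{in\cdot t}.
\]
The $n$-th Fourier coefficient of $e^{i\Theta}$ is $\prod_ki^{n_k}J_{n_k}(\rho_k)$. Hence $w_0=0$, and $\supp w_n\subset\supp\rho_k$ whenever $n_k\ne0$. Truncate the series to finitely many terms, with uniform error less than $\frac14$.

Put $\psi_n=\sum_kn_kK^kf_k$. If $K$ is large, then on $\supp w_n$ the last nonzero $n_k$ dominates in $\sigma_1(\psi_n)$. So $\xi=d\psi_n$ is nonzero there and is not parallel to $\sigma^3$.

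The complex covectors $V$ with $i\star(\xi\wedge V)=|\xi|V$ form a line. It is spanned by a vector $V_+$ whose real and imaginary parts are an orthonormal basis of $\xi^\perp$. For the bilinear product, $V_+\cdot V_+=V_+\cdot\xi=0$, whereas $V_+\cdot\sigma^3\ne0$. So $V_+,\xi,\sigma^3$ are a basis, and we can write
\[
w_n=V_n+ip_n\,d\psi_n\pmod{\sigma^3}.
\]
Here $V_n$ lies in this line, and $V_n,p_n$ are smooth and supported in $\supp w_n$. Define
\[
a_N=\zeta(x)\operatorname{Re}\sum_n\Big(V_n\,e^{N(i\psi_n-x|d\psi_n|)}+N^{-1}d\big(p_n\,\zeta(Nx)\,e^{iN\psi_n}\big)\Big).
\]
The second summand is closed. For the first, the terms of order $N$ in $\partial_x+\star d_Y$ cancel by the choice of $V_n$. All remaining terms, including those from $M-1$, are $O\big((1+Nx)e^{-cNx}\big)$. Each further derivative costs a factor $N$. This proves the estimates.

At $x=0$, the $\sigma^1,\sigma^2$ part of $a_N$ is within $\frac14+O(N^{-1})$ of the unit form $w$, evaluated at $t_k=NK^kf_k$. Write $a_N=re^1$ there. Let $e^3$ be the normalized projection of $\sigma^3$ orthogonal to $e^1$, and let $e^2=\star(e^3\wedge e^1)$. This recipe applies to any $1$-form whose $\sigma^1,\sigma^2$ part is nowhere zero. Deforming $a_N$ linearly to $w$, and then $\Theta$ to $0$, gives the homotopy.
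\end{proof}

\subsection{The approximate solution}

Put $\lambda=N^{3/2}$, $s=\frac14$ and $z=\lambda rx$. Define
\[
A_N=A'+\lambda a_N\ft_1+\zeta(x)\pi,\qquad
\pi=\lambda r\Big((\coth z-1)\,e^1\ft_1+\frac{e^2\ft_2+e^3\ft_3}{\sinh z}\Big).
\]
The form $x(A_N-A')$ is smooth up to $Y$, with boundary value $\theta_N=\sum e^i\ft_i$. Let $E_N=F^-_{A_N}$.

\begin{lem}\label{lem:error}
For every $k\ge0$,
\[
x^k|\nabla^k(A_N-A')|\le C_k\big(x^{-1}+\lambda e^{-cNx}\big),\qquad x^k|\nabla^kE_N|\le C_kN^{-1/8}x^{s-2}.
\]
\end{lem}

\begin{proof}
We have $|\pi|\le Cx^{-1}e^{-c\lambda x}$, and a tangential derivative of $\pi$ costs a factor $N$, after decreasing $c$. Powers of $Nx$ and $\lambda x$ are absorbed by the exponentials. This gives the first estimate, and shows that the following bounds persist under $x^k\nabla^k$.

The anti-self-dual curvature of $A'+\lambda a_N\ft_1$ is $\lambda\big(d^-a_N\,\ft_1-(a_N\wedge d_{A'}\ft_1)^-\big)$, which is $O(\lambda e^{-cNx})$. Next, $\pi$ solves Nahm's equations in the form
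\[
\partial_x\pi+\star\big(\lambda r[e^1\ft_1\wedge\pi]+\tfrac12[\pi\wedge\pi]\big)=0 .
\]
The other terms of $E_N$ come from tangential derivatives of $\pi$, from $a_N-re^1=O(Nx)$, from $M-1=O(x)$, and from the cut-off. They are $O(Nx^{-1}e^{-c\lambda x})$. Finally,
\[
\lambda e^{-cNx}\le C\lambda N^{s-2}x^{s-2}=CN^{-1/4}x^{s-2},\qquad
Nx^{-1}e^{-c\lambda x}\le CN\lambda^{s-1}x^{s-2}=CN^{-1/8}x^{s-2}.\qedhere
\]
\end{proof}

\subsection{Removing the error}

We look for a solution $A=A_N+2d_{A_N}^*u$ with $u\in\Omega^-(X^\circ;\g_P)$. From here on $\nabla$ is coupled to $A_N$. By the Weitzenb\"ock formula \cite{FU}, the equation $F_A^-=0$ becomes
\begin{equation}\label{eq:u}
\cP_Nu+E_N*u+Q(\nabla u,\nabla u)=-E_N,\qquad\cP_N=\nabla^*\nabla+\mathcal R .
\end{equation}
Here $\mathcal R$ is a fixed endomorphism built from the curvature of $\bar g$, and $*$ and $Q$ are fixed bilinear bundle maps. The large curvature $F_{A_N}^+$ does not appear.

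Define a length scale $\ell$ by
\[
\ell^{-1}=x^{-1}+\lambda(1+Nx)^{-2}.
\]
Then $\ell\le x$ and $|d\ell|\le C$, and $\ell\to x$ on compact subsets of $X^\circ$. Use a fixed finite atlas of $X$ and $P$. By Lemma \ref{lem:error}, $A_N$ has uniformly bounded derivatives on balls of radius $c\ell$, rescaled to unit size. Let $|\cdot|_k$ be the supremum of the rescaled $C^{k,1/2}$ norms over these balls.

Let $\cG$ be the Dirichlet Green operator of the nonnegative scalar Laplacian $\Delta$ of $\bar g$. Near $Y$ we have $\Delta x^s=s(1-s)x^{s-2}+O(x^{s-1})$, and $\cG1\le Cx$. Using $x^s+C\cG1$ as a barrier, we get $\cG(x^{s-2})\le Cx^s$. Following \cite{T}, we build $\cG$ into the norm:
\[
\|f\|=|x^{-s}\ell^2f|_0+\sup_Xx^{-s}\,\cG|f| .
\]
By Lemma \ref{lem:error}, $\|E_N\|\le CN^{-1/8}$.

\begin{lem}\label{lem:linear}
For large $N$ and $\|f\|<\infty$, there is a unique $u$ with $\cP_Nu=f$ and $|x^{-s}u|_2<\infty$. It satisfies
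\[
|x^{-s}u|_2\le C\|f\|,\qquad\cG(|\nabla u|^2)\le C\|f\|^2x^s .
\]
\end{lem}

\begin{proof}
Let $u$ be such a solution. Kato's inequality and the maximum principle give
\begin{equation}\label{eq:kato}
|u|\le\cG|\nabla^*\nabla u|\le\cG|f|+C\cG|u| .
\end{equation}
We claim that $\sup x^{-s}|u|\le C\|f\|$ for large $N$. Otherwise, along a sequence $N\to\infty$, there are $u_N$ with $\sup x^{-s}|u_N|=1$ and $\|\cP_Nu_N\|\to0$. On compact subsets of $X^\circ$ we have $A_N\to A'$ and $\ell\to x$. So a subsequence of $u_N$ converges in $C^2_{\rm loc}$ to a solution $u_\infty$ of $d_{A'}^-d_{A'}^*u_\infty=0$ with $|u_\infty|\le x^s$.

This is a Dirichlet problem with smooth coefficients, so $u_\infty$ is smooth up to $Y$. Integration by parts gives $d_{A'}^*u_\infty=0$, and hence $d_{A'}u_\infty=0$. Extend $u_\infty$ by zero across $Y$. It remains in the kernel of the Dirac operator $d_{A'}+d_{A'}^*$, so it vanishes by unique continuation \cite{A}. Thus $u_N\to0$ in $L^5$. Since $W^{2,5}\subset C^1$, we have $\cG|u_N|\le Cx\|u_N\|_{L^5}$. Now \eqref{eq:kato} gives $\sup x^{-s}|u_N|\to0$, a contradiction.

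The first estimate follows from the claim and the Schauder estimates on rescaled balls. For the second, apply $\cG$ to the identity $\frac12\Delta|u|^2+|\nabla u|^2=\ip{\nabla^*\nabla u}u$. This gives
\[
\cG(|\nabla u|^2)\le\sup|u|\cdot\cG|\nabla^*\nabla u|\le C\|f\|^2x^s .
\]

It remains to prove existence. For fixed $N$ we have $\ell\asymp x$, so the two spaces are the weighted H\"older spaces $x^sC^{2,1/2}$ and $x^{s-2}C^{0,1/2}$ of the metric $g$. The operator $\nabla^*\nabla$ is an isomorphism between them. To see this, solve the Dirichlet problem on $\{x\ge\delta\}$, use $|u|\le\cG|f|$, and let $\delta\to0$. The operator $\mathcal R$ is compact between these spaces. So $\cP_N$ has index zero, and it is injective by the estimate.
\end{proof}

Let $u=\cP_N^{-1}f$ and $u'=\cP_N^{-1}f'$. By the Cauchy--Schwarz inequality,
\[
\cG(|\nabla u||\nabla u'|)\le\cG(|\nabla u|^2)^{1/2}\,\cG(|\nabla u'|^2)^{1/2}.
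\]
For the H\"older part of the norm, write $x^{-s}\ell^2\nabla u\otimes\nabla u'=x^s(x^{-s}\ell\nabla u)\otimes(x^{-s}\ell\nabla u')$. Lemma \ref{lem:linear} now gives
\[
\|Q(\nabla u,\nabla u')\|\le C\|f\|\|f'\|,\qquad\|E_N*u\|\le C\|E_N\|\|f\| .
\]
Hence, for large $N$, the map $f\mapsto-E_N-E_N*u-Q(\nabla u,\nabla u)$ is a contraction of the ball $\|f\|\le2\|E_N\|$. We obtain a solution $u$ of \eqref{eq:u} with $|x^{-s}u|_2\le CN^{-1/8}$. By interior elliptic regularity, $u$ is smooth in $X^\circ$ and tends to $0$ in $C^\infty_{\rm loc}$. So $A$ is self-dual and tends to $A'$.

\subsection{Regularity at the boundary}\label{ss:conormal}

Fix $N$. We claim that $V_1\cdots V_ku\in x^sC^{2,1/2}$ for all vector fields $V_i$ on $X$ tangent to $Y$.

Lift the flow of such a field $V$ to the bundles by a smooth connection, and let $u_t$ be the pull-back of $u$. The operators $x\nabla$ and $x^2\cP_N$ are polynomials in $x\partial_x$ and $x\partial_{y^i}$ with coefficients smooth up to $Y$. Commutators with $V$ preserve this class and do not raise the order. Also $xE_N$ is smooth up to $Y$. So the quotient $v=(u_t-u)/t$, which lies in $x^sC^{2,1/2}$, satisfies
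\[
\cP_Nv+E_N*v+Q(\nabla v,\nabla u_t)+Q(\nabla u,\nabla v)=r_t,
\]
with $r_t$ bounded in $x^{s-2}C^{0,1/2}$ as $t\to0$.

On $\{x\le\delta\}$, the three lower order terms have norm at most $C\delta^s|x^{-s}v|_2$. On $\{x\ge\delta/2\}$ they are bounded, because $u$ is smooth there. For small $\delta$, Lemma \ref{lem:linear} therefore bounds $v$ uniformly in $t$. So $Vu\in x^sC^{2,1/2}$.

For the inductive step, differentiate \eqref{eq:u} $k$ times. Then $V_1\cdots V_ku$ solves a linear equation with the same lower order terms, at $t=0$. Its source involves at most $k-1$ of the $V_i$ applied to $u$. So the source has bounded difference quotients in $x^{s-2}C^{0,1/2}$, and the same argument applies. This proves the claim.

It follows that $A-A_N$ is $O(x^{s-1})$, together with all its tangential derivatives. The same is true of the $dx$ component $A_x$ of $A$, and $x^{s-1}$ is integrable. So the solution of $\partial_x\Upsilon=-A_x\Upsilon$ with $\Upsilon|_Y=1$ is $1+O(x^s)$ in every $C^k(Y)$. In this gauge, $x\alpha=\theta_N+O(x^s)$ in every $C^k(Y)$. By Theorem \ref{thm:reg}, $A$ is a log-smooth $0$-instanton with residue $\theta_N$.

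Finally, the coframes $e^i$ and $\sigma^i$ differ by a null-homotopic map $Y\to\mathrm{SO}(3)$. Lift a null-homotopy to $\SU(2)$. Then compose it with the homomorphisms $\SU(2)\to\operatorname{Aut}(P_y)$ which integrate the triples $\ft_i(y)$. This gives a smooth gauge transformation, supported in $\{x<1/N\}$, which takes $\theta_N$ to $\theta$. It does not affect convergence in the interior, so Theorem \ref{thm:exist} is proved.\qed

\section{The renormalized Yang--Mills energy}

For a log-smooth $0$-instanton $A$ on $X^\circ$, put $\mathcal E(t)=\int_{x\ge t}|F_A|^2$. For $\SU(2)$ with $\ip\xi\eta=-\tr\xi\eta$ we have $\kappa=\frac12$, and the energy of \cite{U} is $\mathcal E/8\pi^2$.

If $B$ is a connection on $P|_Y$, put $\mathrm{cs}(B)=\int_X\langle F_D\wedge F_D\rangle$, where $D$ is any smooth extension of $B$ to $P$. By Stokes' theorem this does not depend on $D$. With the notation of \eqref{eq:tensors}, let
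\[
\mathcal L=\tfrac12\ip{M_1}{M_2-\Gamma}-\tfrac12\tr M_3-\tfrac5{18}H\tr\Psi+\tfrac12\ip\cO\Sigma+\ip T{2\Ein+\curl T}+2\det T .
\]

\begin{thm}\label{thm:energy}
Let $A$ be a log-smooth $0$-instanton with boundary datum $q$. Then
\[
\mathcal E(t)=\mathcal E_{-3}t^{-3}+\mathcal E_{-2}t^{-2}+\mathcal E_{-1}t^{-1}+4\log t\int_Y\kappa\ip{W^-}\Sigma+\mathcal E_0+o(1).
\]
The divergent terms depend only on the metric and on $\kappa$, and
\[
\mathcal E_0=\mathrm{cs}(B)+\int_Y\Big(2\ip{q_1}{\theta\Sigma}-\tfrac38|q_{1/2}|^2+\kappa\mathcal L\Big).
\]
\end{thm}

The coefficient of $\log t$ is conformally invariant, since the endomorphisms $W^-$ and $\Sigma$ have conformal weights $-2$ and $-1$.

\begin{proof}
After a gauge transformation, $A=\theta/x+B+b$ near $Y$. Choose $D$ to be the pull-back of $B$ there. For $a=A-D$, self-duality gives
\[
|F_A|^2\,\mathrm{vol}=\langle F_D\wedge F_D\rangle+d\Big(2\langle a\wedge F_D\rangle+\langle a\wedge d_Da\rangle+\tfrac13\langle a\wedge[a\wedge a]\rangle\Big).
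\]
Apply Stokes' theorem and use $d_B\theta=0$. With $b=b(t)$, we obtain
\begin{multline}\label{eq:E}
\mathcal E(t)=\mathrm{cs}(B)+\int_Y\Big(\frac{2\kappa}{t^3}+\frac{2\ip b\theta}{t^2}+\frac{2\ip\theta{\star f_B}+\ip b{Lb}}t\\
+2\ip b{\star f_B}+\ip b{\star d_Bb}+\tfrac13\ip b{\star[b\wedge b]}\Big).
\end{multline}
By Theorem \ref{thm:formal}(2), no fractional powers occur up to order $t^0$. There is no $t^{-1}\log t$ term, because $\tr\cO=0$. By Theorem \ref{thm:formal}(1), the coefficients of negative powers involve only the metric and $\kappa$.

We have $Lb_0=-\theta M_1$, $Lq_{1/2}=-\frac12q_{1/2}$ and $M_1=\frac13H-2\Sigma$. So the part of the integral in \eqref{eq:E} of order $t^0$, which is a polynomial in $\log t$, is
\begin{equation}\label{eq:const}
2U+\int_Y\Big(\ip{b_1}{\theta(4\Sigma-\tfrac23H)}-\tfrac12|q_{1/2}|^2+\kappa\ip T{2\Ein+\curl T}+2\kappa\det T\Big),
\end{equation}
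where $U=\int_Y\ip{b_2}\theta=U_0+U_1\log t$.

To find $U$, pair \eqref{eq:b} with $\theta$, integrate over $Y$, and take the coefficient of $x$. The term $\ip{\star d_Bb_1}\theta$ integrates to zero. Also $\ip{\star[b\wedge b']}\theta=\ip b{Lb'}$ for all $b,b'$, and $(1-L)\theta M_1=-\theta(4\Sigma+\frac13H)$. The result is
\[
4U+U_1=\int_Y\Big(\kappa\ip{M_1}{M_2-\Gamma}-\kappa\tr M_3-\ip{b_1}{\theta(4\Sigma+\tfrac13H)}+\tfrac14|q_{1/2}|^2\Big).
\]
Since $b_{1,1}=\theta\cO$, the logarithmic part gives $U_1=-\int_Y\kappa\ip\cO\Sigma$. So the coefficient of $\log t$ in \eqref{eq:const} is $2\int_Y\kappa\ip\cO\Sigma=4\int_Y\kappa\ip{W^-}\Sigma$.

Substituting $U_0$ in \eqref{eq:const}, the terms involving $b_{1,0}$ and $q_{1/2}$ add up to
\[
\ip{b_{1,0}}{\theta(2\Sigma-\tfrac56H)}-\tfrac38|q_{1/2}|^2=2\ip{q_1}{\theta\Sigma}-\tfrac5{18}\kappa H\tr\Psi-\tfrac38|q_{1/2}|^2 .
\]
The other terms are the remaining terms of $\kappa\mathcal L$.
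\end{proof}

\begin{cor}
Let $G=\SU(2)$, with $\theta$ nowhere zero, and suppose that $h_1=0$ and $\tr_{h_0}h_3=0$. Then every log-smooth $0$-instanton with residue $\theta$ has $\mathcal E_0=\mathrm{cs}(\omega)$. As $\theta$ varies, the values of $\mathcal E_0/8\pi^2$ which are attained include a whole coset of $\mathbb Z$.
\end{cor}

\begin{proof}
If $h_1=0$, then $\Sigma=T=M_1=0$ and $\mathcal L=-\frac12\tr M_3=\frac14\tr_{h_0}h_3$. This gives the formula. Conjugating $\theta$ by a map $Y\to\SU(2)$ of degree $k$ changes $\mathrm{cs}(\omega)$ by $\pm8\pi^2k$. Every residue is realized by Theorem \ref{thm:exist}.
\end{proof}

The formula in \cite{U} assumes in addition that $-h_2$ is the Schouten tensor of $h_0$. The integer part of the Chern--Simons invariant in that formula is fixed by the residue. Our two hypotheses can be arranged whenever $Y$ is umbilic. Indeed, multiplying $\bar g$ by $e^{2ux^k}$, with $u\in C^\infty(Y)$, changes the mean curvature of the level sets by $-3kux^{k-1}+O(x^k)$. Taking $k=1,2,3$ in turn makes this mean curvature $O(x^3)$.

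\appendix
\section{Two elliptic estimates}

\begin{lem}\label{lem:interior}
Let $A,A'$ be connections on a 4-ball $B_2$ which are $C^1$ gauge equivalent to smooth connections, with $A$ self-dual. Suppose that $|A|$, $|A'|$ and $|F_{A'}|$ are at most $C_0$, and that the metric lies in a smoothly bounded family. Put $b=A-A'$ and $\varphi=F_A-F_{A'}$. Then, for $2\le p<\infty$,
\[
\|\varphi\|_{W^{1,p}(B_1)}\le C(p,C_0)\big(\|b\|_{L^\infty(B_2)}+\|F_{A'}^-\|_{C^1(B_2)}\big).
\]
\end{lem}

\begin{proof}
We have $\varphi=db+\frac12[(A+A')\wedge b]$ and $\varphi^-=-F_{A'}^-$. For a cut-off function $\chi$, Stokes' theorem and mollification give $\|d^+(\chi b)\|_{L^2}=\|d^-(\chi b)\|_{L^2}$. This bounds $\varphi$ in $L^2(B_{3/2})$. By the Bianchi identity,
\[
d\varphi^+=-[A\wedge\varphi]-[b\wedge F_{A'}]+dF_{A'}^- .
\]
Since $d$ is overdetermined elliptic on self-dual forms, finitely many applications of the interior $L^p$ estimates and the Sobolev embedding finish the proof.
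\end{proof}

\begin{lem}\label{lem:carleman}
Let $D$ be a smooth connection on the collar. For small $\delta$ and large $\tau$, every self-dual $\g_P$-valued form $\varphi$ with compact support in $(0,2\delta)\times Y$ satisfies
\[
\tau\int x^{-2\tau-2}|\varphi|^2\le C\int x^{-2\tau}|d_D\varphi|^2,
\]
with $C$ independent of $\tau$.
\end{lem}

\begin{proof}
We have $|(d_D+d_D^*)\varphi|^2=2|d_D\varphi|^2$. Write $d_D+d_D^*=c(dx)(\partial+\mathcal T+Z)$. Here $c(dx)$ is Clifford multiplication, $\partial$ is skew-adjoint with principal part $\partial_x$, $\mathcal T$ is symmetric and elliptic on the level sets, and $Z$ has order zero. Put $v=x^{-\tau}\varphi$ and $\mathcal T_\tau=\mathcal T+\tau/x$. In $L^2$,
\[
\|(\partial+\mathcal T_\tau)v\|^2=\|\partial v\|^2+\|\mathcal T_\tau v\|^2+\tau\|v/x\|^2-\ip{[\partial,\mathcal T]v}v .
\]
The commutator is tangential and of first order. By ellipticity, the last term is at most
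\[
C\|v\|\big(\|\mathcal T_\tau v\|+\tau\|v/x\|+\|v\|\big)
\]
in absolute value. Since $\|v\|\le2\delta\|v/x\|$, this term and $\|Zv\|^2$ are absorbed when $\delta$ is small.
\end{proof}

\end{document}
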